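\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Anisotropy and Inhomogeneity in Compact Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compact universes of Bianchi types $V$ and $VII_h$ are known to be isotropic.
We extend this result to universes without symmetry. On any compact space with
negative Ricci curvature, the root-mean-square shear, tilt and anisotropic
curvature are each at most $24$ times a corresponding measure of
inhomogeneity, in units of the curvature radius. This measure vanishes in every
spatially homogeneous model. The constant is independent of the topology, the
volume and the matter content, and nothing is assumed to be small. We obtain
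the same bound for all higher moments, with an asymptotically optimal constant,
and recover the homogeneous theorem as the case of zero inhomogeneity. We also
show that topology alone gives no such bound. Every closed orientable
3-manifold, including every hyperbolic one, carries vacuum data that are
strongly anisotropic and arbitrarily close to homogeneity.
\end{abstract}

\section{Introduction}

Whether the isotropy of an open universe is natural depends on its topology.
With infinite space sections, the open Friedmann model is not asymptotically
stable among universes of Bianchi type $VII_h$ (Collins and Hawking 1973), and
nearby solutions tend to the anisotropic plane waves of Lukash (Barrow and
Sonoda 1986). Compactness removes these modes. Building on Ashtekar and Samuel
(1991) and Fujiwara, Ishihara and Kodama (1993), Barrow and Kodama (2001a)
showed that a compact, locally homogeneous universe of type $V$ or $VII_h$ is
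exactly isotropic. Kodama (2002) classified the compact homogeneous models with
fluid, and Barrow and Kodama (2001b) noted that Borel's density theorem gives
related statements in higher dimensions.

These arguments need an exact symmetry group, so they say nothing once the
slightest inhomogeneity is present. Barrow and Kodama (2001a) suggested that
the anisotropy of a compact, nearly Friedmann, open universe should be limited
by its inhomogeneity, so that whatever makes it homogeneous also makes it
isotropic. They made a similar suggestion for the fluid tilt in certain flat
topologies. Barrow (2014) listed the inhomogeneous case as an open question.

Several lines of work come near to this question. The compact Milne universe is
nonlinearly stable in vacuum (Andersson and Moncrief 2011) and with
collisionless matter (Andersson and Fajman 2020). These theorems concern the
late-time fate of small data for particular field equations. Bochner formulae
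bound a vector or trace-free tensor on a compact negatively curved space by its
covariant derivative (Yano and Bochner 1953, Koiso 1978). However, that
derivative does not measure inhomogeneity, since it is non-zero for the
homogeneous $VII_h$ modes themselves. The almost-Ehlers--Geren--Sachs theorem
(Stoeger, Maartens and Ellis 1995) and the almost-Schur lemma (De Lellis and
Topping 2012) run in the opposite direction, from isotropy to homogeneity.

The closest idea is in Riemannian geometry. Ambrose and Singer (1958)
characterized local homogeneity by a metric connection with parallel torsion
and curvature. Katsuda (1989) showed that a compact manifold which nearly
satisfies their equations, subject to bounds on its curvature, diameter and
volume, is diffeomorphic to a locally homogeneous one. We also use the error in
these equations to measure inhomogeneity.

We shall prove that anisotropy is bounded linearly by this error, with explicit
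constants and without bounds on the size of the space or on the magnitude of
its curvature. This establishes the first suggestion of Barrow and Kodama, and
does so far from the Friedmann models as well as near them. We shall also show
that both suggestions fail if they are read as consequences of topology alone.

\section{Spatially compact inhomogeneous universes}

Let $(\Sigma,g)$ be a spatial section with Levi-Civita connection $\nabla$ and
Ricci tensor $\Ric$. All fields are smooth, and we orient $\Sigma$ by passing
to a double cover if necessary. The extrinsic curvature is $K=Hg+\sigma$, where
$\sigma$ is the shear. Norms of tensors are square roots of sums of squared
orthonormal components, and $\|\cdot\|_p$ is the $L^p$ norm on $\Sigma$.

Every tensor splits into scalars and symmetric trace-free tensors of rank
$\ell\geq1$, and isotropy means that the latter vanish. Let $\Phi$ be any one
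of them. For $\ell=1$ it might be the fluid velocity or a magnetic field. For
$\ell=2$ it might be the shear, the trace-free Ricci tensor or an anisotropic
stress. Larger $\ell$ describes higher multipoles of the radiation.

To compare $\Phi$ at neighbouring points we need a rule for turning the
observer's axes, that is, a metric connection $D$. Every such connection has
the form
\begin{equation}
\nabla_YZ=D_YZ+\xi(Y)\times Z,\qquad \xi(Y)=\mu Y+a\times Y, \label{D}
\end{equation}
where $\mu$ is a symmetric tensor and $a$ is a vector. It follows that
\begin{equation}
\dv Z=\tr DZ+2a\cdot Z,\qquad |D\xi|^2=|D\mu|^2+2|Da|^2 . \label{div}
\end{equation}
Given an inverse length $\kappa>0$, we define the \emph{inhomogeneity} $\delta$
of $\Phi$ by
\begin{equation}
\delta^2=|D\Phi|^2+\kappa^{-2}|\Phi|^2|D\xi|^2 . \label{delta}
\end{equation}

For example, if $D$ makes an orthonormal frame parallel, then $\xi$ is the
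matrix of its Ricci rotation coefficients. In that case $\delta$ consists of
the gradients of these coefficients and of the frame components of $\Phi$. If
the frame is the principal frame of the shear, these are all gradients of
scalar invariants. The invariant frame of any Bianchi universe gives
$\delta=0$, and $a$ is then, up to sign, the vector of Ellis and MacCallum
(1969) which distinguishes Class B from Class A.

More generally, every complete locally homogeneous data set has a connection
with $\delta=0$. To see this, take the group of orientation-preserving
isometries of the universal cover that preserve all the fields. It is
transitive with compact isotropy, so it has an invariant canonical connection,
for which every invariant tensor is parallel (Kobayashi and Nomizu 1969,
Ch.~X, \S2). This connection descends to $\Sigma$, and $g$, $\Phi$ and $\xi$
are all invariant.

The second term in (\ref{delta}) is needed. Every closed orientable 3-manifold
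has a global frame, so $D\Phi=0$ alone has non-zero solutions for every metric.

\subsection{Open universes}

Our main result is the following. The number $L\geq1$ depends only on $\ell$,
and $L=1$ for $\ell=1,2$.

\begin{theorem}
Let $\Sigma$ be compact without boundary. Let $D$ be a metric connection such
that, at each point,
\begin{equation}
\text{either}\quad \Ric\leq-2\kappa^2g\quad\text{or}\quad |a|\geq\kappa .
\label{hyp}
\end{equation}
Then every symmetric trace-free tensor field $\Phi$ of rank $\ell\geq1$
satisfies
\begin{align}
\kappa\|\Phi\|_2&\leq24L\,\|\delta\|_2, \label{L2}\\
\kappa\|\Phi\|_p&\leq\Big(\frac p2+24L\sqrt p\Big)\|\delta\|_p
\qquad(2\leq p<\infty). \label{Lp}
\end{align}
The same inequalities hold on any complete $\Sigma$ on which $\|\Phi\|_p$ is
finite.
\end{theorem}

If $\Ric\leq-2\kappa^2g$ everywhere, there is no restriction on $D$. We may
then choose the connection that makes the universe look most homogeneous. The
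second alternative in (\ref{hyp}) covers geometries near the strongly
anisotropic Class B models, whose Ricci curvature need not be negative. No
field equations are used.

The homogeneous argument of Barrow and Kodama rests on an invariant vector with
non-zero divergence, which cannot exist on a compact space. We replace it by a
vector field that can be constructed without symmetry. Rescale lengths so that
$\kappa=1$ and fix $0<\eta\leq1/3$. On the open set $U$ where $\Phi\neq0$, put
\[
w=|\Phi|,\qquad \varepsilon=\delta/w,\qquad z=L\varepsilon/\eta .
\]
In the Appendix we construct a locally Lipschitz vector field $V$ on $U$ such
that, almost everywhere,
\begin{equation}
\dv V\geq2-2\eta-8z-8z^2,\qquad |V|\leq1+\tfrac32\eta+z . \label{V}
\end{equation}
For any Lipschitz function $f\geq0$ with compact support in $U$, the divergence
theorem then gives
\begin{equation}
\int f\,(2-2\eta-8z-8z^2)\leq\int|\nabla f|\,(1+\tfrac32\eta+z). \label{f}
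\end{equation}

To prove the theorem we may suppose that $\Phi\not\equiv0$ and that
$q=\|\delta\|_p/\|w\|_p$ is finite. Since $D$ is metric, $|\nabla w|\leq\delta$.
H\"older's inequality gives $\int w^p\varepsilon^j\leq q^j\int w^p$ for
$j=1,2$. Take $f=\zeta\,(w^p-c)_+$ with $c>0$. Here $\zeta=1$ in the compact
case, and otherwise $\zeta$ is a cut-off equal to $1$ on a ball of radius $R$,
with $|\nabla\zeta|\leq1/R$. Letting $R\to\infty$ and $c\to0$, and writing
$Z=Lq/\eta$, we obtain
\begin{equation}
2-2\eta\leq8Z+8Z^2+pq\,(1+\tfrac32\eta+Z). \label{q}
\end{equation}

For $p=2$, choose $\eta=1/3$. If $q\leq1/(24L)$ then $Z\leq1/8$, and the right
side of (\ref{q}) is at most $9/8+13/96<4/3$. This contradiction proves
(\ref{L2}).

For general $p$, put $s=\sqrt p$ and $\eta=1/(3s)$. Suppose that
$q\leq(p/2+24Ls)^{-1}$. With $Z_0=6L/(s+48L)<1/8$ we have
\[
Z\leq Z_0,\qquad pq\leq2-16Z_0,\qquad \tfrac32\eta\,pq\leq Z_0/6 .
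\]
The right side of (\ref{q}) is therefore at most $2-\frac{29}6Z_0$. Since
$s\geq\sqrt2$, we have $Z_0\geq6/(s+48)\geq6/(35s)$. Hence the right side is at
most $2-29/(35s)$, which is less than $2-2\eta$. This proves (\ref{Lp}).

The same vector field shows that large anisotropy is rare. Let $\Sigma$ be
compact and let $\delta\leq\delta_0$ everywhere, with $\delta_0>0$. For each
$\beta<2$ there is a constant $C$, depending only on $\beta$ and $\ell$, such
that
\begin{equation}
\mathrm{Vol}\{\kappa|\Phi|>\lambda\delta_0\}\leq
C e^{-\beta\lambda}\,\mathrm{Vol}\,\Sigma\qquad(\lambda>0). \label{tail}
\end{equation}
To prove this, take $\beta>0$ and scale $\Phi$ so that $\delta_0=1$. Then
$z\leq z_0=L/(\eta M)$ wherever $w\geq M$. Choose $\eta$ small and then $M$
large, so that $P=2-2\eta-8z_0-8z_0^2$ exceeds $Q=\beta(1+\frac32\eta+z_0)$.
The function $f=(e^{\beta(w-M)}-1)_+$ has $|\nabla f|\leq\beta(f+1)$, so
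(\ref{f}) gives $(P-Q)\int f\leq Q\,\mathrm{Vol}\,\Sigma$. Markov's inequality
now yields (\ref{tail}).

\subsection{Class B universes}

We now recover the homogeneous result, and extend it to all complete sections
of finite volume. Consider a Class B model with the usual orthonormal-frame
structure constants $|a|>0$, $n_1=0$, $n_2$, $n_3$ (Ellis and MacCallum 1969),
and put $b=|n_2-n_3|/2$. Its Ricci eigenvalues are
\[
-2|a|^2-2b^2,\qquad -2|a|^2\pm2b\sqrt{|a|^2+b^2+n_2n_3}.
\]
We exclude type $III$, for which $|a|^2+n_2n_3=0$ and compact quotients exist.

If $b\neq0$, the three eigenvalues are distinct. The Ricci eigenframe is then
an invariant frame, and the deck transformations can only change the signs of
its vectors. The connection that makes it parallel therefore descends to
$\Sigma$. It has $\delta=0$ and satisfies (\ref{hyp}) with $\kappa=|a|$.
Theorem 1 makes the trace-free Ricci tensor vanish, which is a contradiction.

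Hence $b=0$, so the type is $V$ or $VII_h$ and $\Ric=-2|a|^2g$. Applying
Theorem 1 with the canonical connection shows that the shear, the tilt and
every other anisotropy vanish. This is the theorem of Barrow and Kodama,
obtained without the results of Thurston or Mostow.

The argument also excludes a neighbourhood of each model with $b\neq0$.
Distinctness of the Ricci eigenvalues is an open condition, and for the Ricci
eigenframe $a$ and $\delta$ depend continuously on
$(\Ric,\nabla\Ric,\nabla^2\Ric)$. Suppose that these three tensors converged
uniformly, up to rotations, to those of the model along a sequence of compact
spaces. Taking $\Phi$ to be the trace-free Ricci tensor and $\kappa$ to be half
the model's $|a|$, we would have $\|\delta\|_2/\|\Phi\|_2\to0$, contrary to
(\ref{L2}). In particular, no compact universe, however large, can be
everywhere close in this sense to a given anisotropic Lukash wave.

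\subsection{The size of the constants}

Both sides of (\ref{Lp}) scale linearly with $\Phi$, so the power of $\delta$
cannot be changed. We now show that the leading coefficient $p/2$ is optimal,
using the radial test functions familiar from the spectrum of hyperbolic space
(McKean 1970).

The fundamental group of a closed hyperbolic manifold is residually finite. So
there are closed hyperbolic manifolds, with $\kappa=1$, that contain embedded
balls of any radius $R$. Let $r$ be the distance from the centre of such a ball
and let $n=\nabla r$. On the shell $R/2<r<R$, take $\mu=0$ and $a=n\coth r$,
and extend $D$ arbitrarily. On the shell, $Dn=0$ and
$|D\xi|=\sqrt2/\sinh^2r$. Let $\Phi$ be $w(r)$ times the normalized trace-free
part of $n^{\otimes\ell}$. Then
\[
\delta^2=w'^2+2w^2/\sinh^4r .
\]

Choose a smooth function $F\geq0$, not identically zero, with support in
$(1/2,1)$. For $w=e^{-2r/p}F(r/R)$, the volume element $4\pi\sinh^2r\,dr$ gives
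\[
\|\delta\|_p/\|\Phi\|_p\to2/p\qquad\text{as }R\to\infty .
\]
The best constant in (\ref{Lp}) thus lies between $p/2$ and $p/2+24L\sqrt p$.

For $w=F(r/R)$ we have $\sup\delta\to0$, while $\sup|\Phi|$ stays fixed. So
there is no pointwise version of Theorem 1 with a constant independent of
$\Sigma$, and the exceptional regions allowed by (\ref{tail}) do occur. When
$\ell=2$ these examples are initial data for tilted dust. We take $K=Hg+\Phi$
with $H$ a large constant and define the density and momentum by the
constraints.

\subsection{Universes with arbitrary topology}

For exactly homogeneous universes, hyperbolic topology by itself forces
isotropy. One might therefore hope to replace (\ref{hyp}) by a topological
assumption. This cannot be done. We set $8\pi G=1$.

\begin{theorem}
Let $\Sigma$ be any closed orientable 3-manifold, and let $0<v<1$. Then
$\Sigma$ carries
\begin{enumerate}
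\item[(i)] a family of exact solutions of the vacuum constraints, with a fixed
constant $H>0$, along which $|\sigma|^2/6H^2\to v$ uniformly;
\item[(ii)] a family of exact solutions of the constraints for dust, with
$H=1$, along which the tilt speed tends uniformly to $v$.
\end{enumerate}
In each family there are global orthonormal frames in which the components of
$\xi$, $\Ric$, $K$ and the matter variables tend uniformly to the constant
values of a Bianchi type $II$ model. Their frame derivatives of every order
tend uniformly to zero. In particular, $\sup\delta\to0$ for each of these
fields and any fixed $\kappa$.
\end{theorem}

The construction uses the classical fact that a contact manifold looks like the
Heisenberg group under anisotropic magnification (Mitchell 1985). Contact
manifolds have been used in a different way to produce solutions of Einstein's
equations by Kozaki et al (2024).

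By the theorem of Lutz and Martinet, every co-oriented plane field on $\Sigma$
is homotopic to a contact structure (Geiges 2008, Theorem 4.3.1). Applying this
to a plane field spanned by two vectors of a global frame, we obtain a contact
form $\alpha$ whose kernel is a trivial bundle. Hence there is a global coframe
$(\alpha,\beta^2,\beta^3)$ with $d\alpha=\beta^2\wedge\beta^3$. For large
$\lambda$, let $g$ be the metric with orthonormal coframe
\[
\theta^1=\lambda^2\alpha,\qquad\theta^2=\lambda\beta^2,\qquad
\theta^3=\lambda\beta^3,
\]
and let $D$ make the dual frame $e_i$ parallel. Then
$d\theta^1=\theta^2\wedge\theta^3$ exactly. The frame components of $d\theta^2$
and $d\theta^3$, and all their frame derivatives, are $O(\lambda^{-1})$. With
errors of the same kind, $\xi$ and $\Ric$ take their Heisenberg values
\[
\xi=\mathrm{diag}(\tfrac12,-\tfrac12,-\tfrac12)+O(\lambda^{-1}),\qquad
\Ric=\mathrm{diag}(\tfrac12,-\tfrac12,-\tfrac12)+O(\lambda^{-1}).
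\]
In particular, the scalar curvature is $S=-\frac12+O(\lambda^{-1})$.

For (i), note that $e_1$ is geodesic, because $d\theta^1(e_1,\cdot)=0$. It is
also divergence-free, because its flow preserves the volume form
$\theta^1\wedge d\theta^1$. Therefore $\sigma_0=s(3\theta^1\otimes\theta^1-g)$
is trace-free and divergence-free for any constant $s$, and
$|\sigma_0|^2=6s^2$. Put $6H^2=\frac12+6s^2$, and choose $s$ so that
$s^2/H^2=v$. The metric $u^4g$, the shear $u^{-2}\sigma_0$ and the expansion
rate $H$ solve the vacuum constraints provided that
\[
8\Delta u=Su+6H^2u^5-6s^2u^{-7}.
\]
At $u=1$ the right side is $O(\lambda^{-1})$, and its derivative with respect
to $u$ is $2+72s^2+O(\lambda^{-1})$. So, for a large constant $C$, the
constants $1-C/\lambda$ and $1+C/\lambda$ are a subsolution and a
supersolution. A smooth solution lies between them (Isenberg 1995).

The curvature of $g$ and all its derivatives are bounded independently of
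$\lambda$. We may therefore lift the equation by the exponential map to balls
of a fixed radius and apply interior elliptic estimates. These give
$u-1=O(\lambda^{-1})$ in every $C^m$ norm. The frame $u^{-2}e_i$ then has the
stated properties.

For (ii), keep $g$ and take
$K=g+s(\theta^1\otimes\theta^2+\theta^2\otimes\theta^1)$ with $s>0$. Define the
energy density $\rho$ and momentum density $J$ by the constraints. From the
value of $\xi$ we find
\[
\rho=\tfrac12(S+6-2s^2)\to\tfrac{11}4-s^2,\qquad |J|=|\dv\sigma|\to s .
\]
Choose $s$ so that $s=v(\frac{11}4-s^2)$. Then $\rho>|J|$ for large $\lambda$,
so these are data for dust with velocity $J/\rho$. This completes the proof.

These examples have $a\to0$ and one positive Ricci eigenvalue, so they violate
(\ref{hyp}). Their volumes grow without bound in Hubble units, and they do not
rule out estimates whose constants depend on the size of the universe.

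\section{Discussion}

We have shown that the isotropy of compact open Bianchi universes is the
limiting case of an inequality that needs no symmetry. Consider a family of
compact slices with negative Ricci curvature, and write
$\Omega_k=\kappa^2/H^2$ for a reference expansion rate $H$. For the shear,
(\ref{L2}) reads
\[
\frac{\|\sigma\|_2}{H}\leq\frac{24}{\sqrt{\Omega_k}}\,
\frac{\|\delta\|_2}{H^2}.
\]
While $\Omega_k$ stays bounded away from zero, any process that homogenizes the
universe also isotropizes it, at least as quickly. This holds for any matter
and in any metric theory of gravity. The theorem does not say that the dynamics
will in fact produce homogeneity. In the flat limit the bound disappears, as it
must, since compact anisotropic models of types $I$ and $VII_0$ exist.

Theorem 2 shows that the assumption on the geometry is essential. A universe
with hyperbolic topology can be as nearly homogeneous as we please while its
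expansion is dominated by shear. Likewise, the flat topologies that forbid tilt
in exactly homogeneous models admit large tilt in nearly homogeneous ones. The
correspondence between Bianchi types and topologies is thus not stable under
locally small inhomogeneity, although the exclusion of Class B anisotropy is.

A realistic universe has regions where (\ref{hyp}) fails. These can be included
at a definite cost. Where $|a|<\kappa$, let $\nu\geq0$ be the amount by which
the largest Ricci eigenvalue exceeds $-2\kappa^2$, and put $\nu=0$ elsewhere.
As we note at the end of the Appendix, Theorem 1 then holds with no curvature
hypothesis if $\kappa^{-2}\nu^2|\Phi|^2$ is added to $\delta^2$.

We do not claim that the constant $24$ is optimal, and we have not computed $L$
for $\ell\geq3$. It would also be interesting to know whether a similar
inequality holds in more than three spatial dimensions, where our choice of
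directions has no obvious analogue.

\appendix
\section*{Appendix}

Here we construct the vector field in (\ref{V}). We have $\kappa=1$, so that
$|D\xi|\leq\varepsilon$, $|D(\Phi/w)|\leq\varepsilon$ and
$\varepsilon\leq\eta z$. Inequalities for derivatives of Lipschitz functions
are understood almost everywhere.

The starting point is the Bochner--Yano formula for a unit vector field. In its
Newman--Penrose form it was used by Aazami and Melby-Thompson (2015) to exclude
certain Ricci eigenvalues on closed 3-manifolds. Our choice of directions is
guided by Milnor's (1976) curvature formulae for unimodular groups, which show
that their Ricci tensors cannot be negative definite. The difficulty is to make
the errors independent of the size of $\xi$.

\medskip\noindent\textit{1. A divergence identity.}
Let $x$ be a local unit vector field. Let $B$ be the map $Y\mapsto\nabla_Yx$ on
$x^\perp$, and let $B^\circ$ be its trace-free part. The Ricci identity gives
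\[
\dv(x\dv x-\nabla_xx)=2\det B-\Ric(x,x).
\]
Put $\tau=\tr Dx$. By (\ref{D}) and (\ref{div}),
\[
\tr B=\dv x=\tau+2a\cdot x,\qquad
\nabla_xx=D_xx+\mu x\times x-a+(a\cdot x)x .
\]
Define
\begin{equation}
G(x)=x\dv x-\nabla_xx-a-(a\cdot x)x=\tau x-D_xx-\mu x\times x . \label{G}
\end{equation}
This is unchanged under $x\to-x$. We have
\begin{align*}
2\det B&=\tfrac12(\tau+2a\cdot x)^2+2\det B^\circ,\\
\dv a&=\tr Da+2|a|^2,\\
\dv\big((a\cdot x)x\big)&=x\cdot D_xa+a\cdot D_xx+(a\cdot x)(\tau+2a\cdot x),
\end{align*}
and hence
\begin{align*}
\dv G={}&-\Ric(x,x)-2|a|^2+2\det B^\circ+\tfrac12\tau^2\\
&+a\cdot(\tau x-D_xx)-\tr Da-x\cdot D_xa .
\end{align*}
Now $|\tau x-D_xx|\leq\sqrt2|Dx|$ and
$|\tr Da+x\cdot D_xa|\leq\sqrt6|Da|\leq\sqrt3\,\varepsilon$. So at points with
$|a|<1$, where (\ref{hyp}) gives $\Ric\leq-2g$,
\begin{equation}
\dv G\geq2(1-|a|^2)+2\det B^\circ-\sqrt2|Dx|-\sqrt3\,\varepsilon .
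\label{divG}
\end{equation}

\medskip\noindent\textit{2. A lower bound for $\det B^\circ$.}
At a given point, choose an oriented orthonormal basis $(x,y_1,y_2)$ with
$y_1\cdot\mu y_2=0$. Write $m_i=y_i\cdot\mu y_i$ and
$E_{ij}=y_j\cdot D_{y_i}x$. By (\ref{D}),
\[
(y_j\cdot\nabla_{y_i}x)=
\begin{pmatrix}a\cdot x+E_{11}&-m_1+E_{12}\\ m_2+E_{21}&a\cdot x+E_{22}
\end{pmatrix}.
\]
For any real number $k$ it follows that
\[
\det B^\circ=-\tfrac14(E_{11}-E_{22})^2+(m_1-E_{12})(m_2+k+E_{21})
-k(m_1-E_{12}).
\]
Apply $XY\geq-\frac14(X-Y)^2$ to the middle term, and use
$(E_{11}-E_{22})^2+(E_{12}+E_{21})^2\leq2|Dx|^2$. This gives
\begin{equation}
\det B^\circ\geq-\tfrac14\big(|m_2+k-m_1|+\sqrt2|Dx|\big)^2-km_1-|kE_{12}| .
\label{det}
\end{equation}

\medskip\noindent\textit{3. Directions defined by $\Phi$.}
We need locally Lipschitz weights $\psi_\alpha\geq0$ on $U$, and unit vector
fields $x_\alpha$ that are smooth near their supports, such that
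\begin{equation}
\sum_\alpha\psi_\alpha=1,\qquad
\sum_\alpha|\nabla\psi_\alpha|\leq4L\varepsilon,\qquad
|Dx_\alpha|\leq2L\varepsilon\quad\text{where }\psi_\alpha>0 . \label{axes}
\end{equation}
The signs and the labelling need only be defined locally, since we shall use
only the sum $\sum\psi_\alpha G(x_\alpha)$.

For $\ell=1$, take the single field $\Phi/w$ with weight $1$.

For $\ell=2$, the ordered eigenvalues of $\Phi/w$ lie on an arc of a unit
circle. Its arc length $\gamma\in[-\pi/6,\pi/6]$ can be chosen so that the
upper and lower eigenvalue gaps are $\sqrt2\sin(\pi/6\mp\gamma)$, and
$|\nabla\gamma|\leq\varepsilon$. Give the top eigenvector weight $1$ for
$\gamma\leq-\pi/12$ and weight $0$ for $\gamma\geq\pi/12$, interpolating
linearly. Give the remaining weight to the bottom eigenvector. Then
$\sum|\nabla\psi_\alpha|\leq12\varepsilon/\pi$. If $x$ is a unit eigenvector of
a symmetric tensor $T$, with eigenvalue separated from the others by $\Gamma$,
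differentiating the eigenvalue equation gives
\begin{equation}
|Dx|\leq|DT|/(\sqrt2\,\Gamma). \label{eig}
\end{equation}
So $|Dx_\alpha|\leq\varepsilon/(2\sin(\pi/12))\leq2\varepsilon$, and
(\ref{axes}) holds with $L=1$.

For general $\ell$, the group $SO(3)$ acts without fixed points on the unit
sphere of trace-free tensors. Each stabilizer is therefore finite or conjugate
to $SO(2)$ or $O(2)$, and so preserves a finite non-empty set of unit vectors.
Rotating this set assigns a finite set of unit vectors to each point of the
orbit. An equivariant retraction extends the assignment smoothly to a tubular
neighbourhood of the orbit. Cover the sphere by finitely many such
neighbourhoods, take a smooth invariant partition of unity, and share each
weight equally among the corresponding vectors. By compactness, the derivatives
of the weights, and of the vectors on their supports, are bounded in terms of
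$\ell$ alone. Evaluating at $\Phi/w$ gives (\ref{axes}) for some $L=L(\ell)$.

\medskip\noindent\textit{4. Directions defined by $\mu$.}
Let $\mu_1\geq\mu_2\geq\mu_3$ be the eigenvalues of $\mu$, and let $x_+$ and
$x_-$ be unit eigenvectors for $\mu_1$ and $\mu_3$. Put
\[
k_+=(\mu_1-\mu_2-\eta)_+,\qquad k_-=(\mu_2-\mu_3-\eta)_+,
\]
\[
\varphi_\pm=\frac{k_\pm}{\max(k_++k_-,\eta)},\qquad
\varphi_0=1-\varphi_+-\varphi_- .
\]
The field $x_\pm$ is smooth, up to sign, near the support of $\varphi_\pm$. The
gradient of a difference of two eigenvalues is at most $\sqrt2\,\varepsilon$,
and so the same is true of $k_+$, $k_-$ and $k_++k_-$. Considering the cases
$k_++k_-<\eta$ and $k_++k_->\eta$ in turn, we find
\begin{equation}
|\nabla\varphi_+|+|\nabla\varphi_-|+|\nabla\varphi_0|\leq3\sqrt2\,z .
\label{phi}
\end{equation}

We use the directions $x_+$, $x_-$ and $x_\alpha$ with the weights
$\varphi_+$, $\varphi_-$ and $\varphi_0\psi_\alpha$, which sum to $1$. Denote
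the weighted average by $\langle\cdot\rangle$. Wherever its weight is positive,
each direction satisfies
\begin{equation}
\sqrt2|Dx|\leq z,\qquad |G(x)|\leq\tfrac32\eta+z . \label{small}
\end{equation}
For $x_\pm$ this follows from (\ref{eig}) and $\mu x_\pm\times x_\pm=0$. For
$x_\alpha$ it follows from (\ref{axes}) and $2\sqrt2\,\eta<1$, because
$\varphi_0>0$ implies $\mu_1-\mu_3\leq3\eta$, and
$|\mu x\times x|\leq(\mu_1-\mu_3)/2$.

Now apply (\ref{det}) to each direction. For $x_\alpha$, take $k=0$; then
$|m_2-m_1|\leq3\eta$. For $x_\pm$, let $y_1$ be an eigenvector for $\mu_2$, so
that $m_1=\mu_2$. Take $k=k_-$ for $x_+$, and $k=-k_+$ for $x_-$. In both cases
$|m_2+k-m_1|\leq\eta$. Also $|k|\leq\mu_1-\mu_3$, and
\[
|E_{12}|=\frac{|x\cdot(D_{y_1}\mu)y_2|}{\mu_1-\mu_3},
\]
so $|kE_{12}|\leq\varepsilon/\sqrt2$. The only terms that can be large when
$\mu$ is large are the terms $-km_1$. They cancel exactly in the average:
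\[
\langle-km_1\rangle=(-\varphi_+k_-+\varphi_-k_+)\,\mu_2=0 .
\]
Therefore
\begin{equation}
2\langle\det B^\circ\rangle\geq-\tfrac12(3\eta+z)^2-\sqrt2\,\varepsilon .
\label{avg}
\end{equation}

\medskip\noindent\textit{5. The vector field.}
Put $t=(1-|a|^2)_+$ and $\chi=\min(1,t/\eta)$, and define
\[
V=\chi\langle G\rangle+A,\qquad A=\frac{a}{\max(1,|a|)} .
\]
This field is globally defined and locally Lipschitz on $U$. The bound on $|V|$
in (\ref{V}) follows from (\ref{small}).

Projection onto the unit ball does not increase distances, so $|DA|\leq|Da|$.
Then (\ref{div}) gives
\[
\dv A\geq2(1-t)-\sqrt{3/2}\,\varepsilon .
\]
We also have $|\nabla\chi|\leq\sqrt2\,z$. Together with (\ref{axes}) and
(\ref{phi}), this shows that the gradients of the weights $\chi\varphi_\pm$ and
$\chi\varphi_0\psi_\alpha$ have norms summing to at most
$(4\sqrt2+4\eta)z\leq7z$. The gradient of each weight vanishes almost
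everywhere on its zero set. So, by (\ref{small}), differentiating the weights
contributes at least $-7z(\frac32\eta+z)$ to $\dv V$.

Finally, $\chi>0$ only where $|a|<1$. There we can use (\ref{divG}),
(\ref{small}) and (\ref{avg}). Since $2\chi t+2(1-t)\geq2-\eta/2$, we obtain
\begin{align*}
\dv V&\geq2-\tfrac12\eta-\tfrac12(3\eta+z)^2-z
-\big(\sqrt2+\sqrt3+\sqrt{3/2}\big)\varepsilon-7z(\tfrac32\eta+z)\\
&\geq2-\big(\tfrac12\eta+\tfrac92\eta^2\big)-(1+18\eta)z-\tfrac{15}2z^2\\
&\geq2-2\eta-7z-\tfrac{15}2z^2 ,
\end{align*}
using $\varepsilon\leq\eta z$ and $\eta\leq1/3$. This proves (\ref{V}).

Hypothesis (\ref{hyp}) was used only in (\ref{divG}). If it is dropped and
$\delta$ is enlarged as in Section 3, the right side of (\ref{divG}) acquires
an extra term $-\nu\geq-\varepsilon\geq-z/3$. The coefficient $7$ above becomes
$22/3$, so (\ref{V}) still holds.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
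\setlength{\itemsep}{0pt}\setlength{\parsep}{0pt}}
\item Aazami A B and Melby-Thompson C M 2015, arXiv:1508.02667.
\item Ambrose W and Singer I M 1958, \textit{Duke Math. J.} \textbf{25}, 647.
\item Andersson L and Fajman D 2020, \textit{Commun. Math. Phys.} \textbf{378}, 261.
\item Andersson L and Moncrief V 2011, \textit{J. Diff. Geom.} \textbf{89}, 1.
\item Ashtekar A and Samuel J 1991, \textit{Class. Quantum Grav.} \textbf{8}, 2191.
\item Barrow J D 2014, arXiv:1401.4344.
\item Barrow J D and Kodama H 2001a, \textit{Class. Quantum Grav.} \textbf{18}, 1753.
\item Barrow J D and Kodama H 2001b, \textit{Int. J. Mod. Phys.} D \textbf{10}, 785.
\item Barrow J D and Sonoda D H 1986, \textit{Phys. Reports} \textbf{139}, 1.
\item Collins C B and Hawking S W 1973, \textit{Astrophys. J.} \textbf{180}, 317.
\item De Lellis C and Topping P M 2012, \textit{Calc. Var. PDE} \textbf{43}, 347.
\item Ellis G F R and MacCallum M A H 1969, \textit{Commun. Math. Phys.} \textbf{12}, 108.
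\item Fujiwara Y, Ishihara H and Kodama H 1993, \textit{Class. Quantum Grav.} \textbf{10}, 859.
\item Geiges H 2008, \textit{An Introduction to Contact Topology} (Cambridge UP).
\item Isenberg J 1995, \textit{Class. Quantum Grav.} \textbf{12}, 2249.
\item Katsuda A 1989, \textit{J. Math. Soc. Japan} \textbf{41}, 57.
\item Kobayashi S and Nomizu K 1969, \textit{Foundations of Differential Geometry}, vol.~II (Interscience).
\item Kodama H 2002, \textit{Prog. Theor. Phys.} \textbf{107}, 305.
\item Koiso N 1978, \textit{Osaka J. Math.} \textbf{15}, 419.
\item Kozaki H, Ishihara H, Koike T and Morisawa Y 2024, arXiv:2408.03701.
\item McKean H P 1970, \textit{J. Diff. Geom.} \textbf{4}, 359.
\item Milnor J 1976, \textit{Adv. Math.} \textbf{21}, 293.
\item Mitchell J 1985, \textit{J. Diff. Geom.} \textbf{21}, 35.
\item Stoeger W R, Maartens R and Ellis G F R 1995, \textit{Astrophys. J.} \textbf{443}, 1.
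\item Yano K and Bochner S 1953, \textit{Curvature and Betti Numbers} (Princeton UP).
\end{list}

\end{document}
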